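# On the Parameterized Approximability of Reconfiguration of Connected Dominating Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Connected Dominating Set Reconfiguration problem (CDS-R) asks whether one connected dominating set can be turned into another by adding and removing single tokens, never using more than $k$ tokens. Lokshtanov, Mouawad, Panolan and Siebertz conjectured that CDS-R is fixed-parameter tractable on nowhere dense classes. Bousquet et al. refuted this. We show that the conjecture is off by only $\log_3k$ tokens, and we determine the trade-off between tokens and time.

Suppose that an algorithm may use $k+s$ tokens in the sequence it outputs, and may give up only if $k$ tokens do not suffice. On every biclique-free class we solve this problem in time $2^{O(k\log k)}n^{O(1+k/3^s)}$. Under ETH the exponent of $n$ is optimal up to a constant factor, for all $k$ and $s$, already on one class of bounded expansion. On this class the problem is fixed-parameter tractable if $s\ge\log_3k-O(1)$, and XL-hard otherwise. On graphs excluding $K_h$ as a topological minor the threshold is $\log_3h\pm O(1)$, and we obtain a polynomial kernel. Finally, we give a parameterized approximation scheme on nowhere dense classes for the reconfiguration of every upward-closed first-order property.

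## 1 Introduction

A reconfiguration problem asks whether two feasible solutions are linked by a sequence of small changes that all preserve feasibility. When the solutions are vertex sets, one pictures a token on each chosen vertex, and the number of tokens is the natural parameter. A central goal of the area is to find the graph classes on which this parameter makes reconfiguration tractable. We refer to [4] for a survey.

We consider connected dominating sets under *token addition/removal* (TAR). A *$k$-sequence* from $S$ to $T$ in a graph $G$ is a sequence of connected dominating sets of size at most $k$ that starts with $S$, ends with $T$, and changes by one vertex in each step. The problem CDS-R asks whether a $k$-sequence exists. We write $\mathrm{opt}$ for the least $k$ for which it does. Minimizing $k$ is the standard optimization version of a reconfiguration problem [15].

Without the connectivity requirement, the problem is fixed-parameter tractable on all biclique-free classes [18]. Lokshtanov, Mouawad, Panolan and Siebertz [19] proved that CDS-R is W[1]-hard on 5-degenerate graphs and has a polynomial kernel on planar graphs. They conjectured that it is fixed-parameter tractable on every nowhere dense class. Bousquet, Deschamps, Mary, Mouawad and Pierron [3] then showed that it is XL-complete on graphs of pathwidth at most 19. Thus no exact algorithm covers any of the standard levels of the sparsity hierarchy, from bounded pathwidth upwards.

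In this work we ask how many *spare tokens* it takes to restore tractability. An algorithm with $s$ spare tokens must either output a $(k+s)$-sequence or correctly report that there is no $k$-sequence. The case $s=k$ is trivial, since one can pass through $S\cup T$. In general this detour cannot be avoided, even in 2-degenerate graphs. For example, subdivide all edges of $K_{t,t}$ and add a vertex adjacent to the $2t$ original vertices and to a new leaf. The new vertex together with either side is a solution of size $t+1$, and moving between these two solutions takes $2t+1$ tokens. We answer the question up to an additive constant (see Table 1).

We first show that few spare tokens do not help. We construct a class of bounded expansion on which the problem is XL-hard whenever $k/3^s$ is unbounded, and on which it requires time $n^{\Omega(k/3^s)}$ under the Exponential Time Hypothesis (ETH). The instances have pathwidth $O(3^s)$. The reduction places a copy of a computation at every node of a ternary tree. Connectivity forces neighboring copies to agree, so a sequence that cheats has to sweep a disagreement across the whole tree.

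We then give a matching algorithm. On every biclique-free class, and more generally on every semi-ladder-free class, it runs in time $2^{O(k\log k)}n^{O(1+k/3^s)}$. In other words, each spare token divides the exponent by three. In particular, a sequence with at most $\mathrm{opt}+\log_3\mathrm{opt}$ tokens can be found in fixed-parameter time. This covers all nowhere dense classes, the degenerate classes on which [19] proves hardness, and some dense classes. To our knowledge, no parameterized approximation of CDS-R with ratio below 2 was known on these classes.

If $K_h$ is excluded as a topological minor, then $\lceil\log_3h\rceil+1$ spare tokens suffice for every $k$, and they even give a polynomial kernel. Up to this constant error, the planar kernel of [19] therefore extends to all such classes. By our lower bound, the error is optimal up to an additive constant independent of $h$.

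| Graph class | Spare tokens that suffice for FPT | XL-hard with |
|---|---|---|
| planar | $0$ [19] | – |
| pathwidth or treewidth at most $h$; no $K_h$ minor; no $K_h$ topological minor | $\log_3h+O(1)$ | $\log_3h-O(1)$ |
| bounded expansion; nowhere dense; degenerate; biclique-free; semi-ladder-free | $\log_3k-c$, for any constant $c$ | $\log_3k-\omega(1)$, on some class |

*Table 1. The number of spare tokens that CDS-R needs. The last two rows are proved here.*

Finally, we show that spare tokens help with much more than domination. On nowhere dense classes, reconfiguration of first-order definable $k$-tuples is decidable in time $f\cdot n^{O(k/s)}$ if up to $s$ tokens may move at once, where $f$ depends only on the formula. Such rules were studied in [16, 25]. It follows that for every upward-closed first-order property, $\mathrm{opt}$ can be approximated within a factor $1+\varepsilon$ in time $f(\mathrm{opt})\,n^{O(1/\varepsilon)}$. Earlier meta-theorems bound the length of the sequence [22], or assume bounded treedepth or neighborhood diversity [10]. See also [20] for deletion problems on minor-free classes. Whether our theorem extends to monadically stable classes remains open.

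Approximate reconfiguration has mostly been studied in polynomial time [13, 15]. Recent work treats independent sets in restricted graph classes [14] and subgraph reconfiguration with extra resources [9]. That pathwidth bounds the number of extra tokens was shown for independent sets by de Berg, Jansen and Mukherjee [1]. Our starting problem in Section 3 is a variant of the tape reconfiguration problem of [3]. The use of forced vertices to encode colors and the exchange of spanning tree edges both appear in [19]. Other borrowed tools are credited where they are used.

Section 2 fixes notation and Section 3 proves the lower bounds. Sections 4, 5 and 6 contain the algorithm, the kernel and the meta-theorem, respectively. Statements marked with $\star$ are proved in the appendix.

## 2 Preliminaries

Graphs are finite and simple, $n=|V(G)|$, and $[k]=\{1,\dots,k\}$. We write $N[v]$ for the closed neighborhood of a vertex, and $N(U)$ for the set of vertices outside $U$ that have a neighbor in $U$. Every superset of a connected dominating set is again a connected dominating set.

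> **CDS-R with $s$ spare tokens**  **Parameter:** $k$
> **Input:** A graph $G$, an integer $k$, and connected dominating sets $S,T$ of size at most $k$.
> **Task:** Output a $(k+s)$-sequence from $S$ to $T$, or correctly report that there is no $k$-sequence.

Our lower bounds hold already for distinguishing instances that have a $k$-sequence from instances that have no $(k+s)$-sequence. The class XL consists of the problems solvable in deterministic space $g(k)\log n$ for a computable $g$. It contains Clique, and it has complete problems, such as Dominating Set Reconfiguration [2]. Hardness refers to fpt-reductions. ETH states that for some $\delta>0$, 3-SAT on $N$ variables cannot be solved in time $O(2^{\delta N})$.

Given an order of $V(G)$, a vertex $w$ is *weakly $r$-reachable* from $v$ if $w$ is the smallest vertex on some $v$–$w$ path of length at most $r$. A class has *bounded expansion* if, for every $r$, its graphs can be ordered so that boundedly many vertices are weakly $r$-reachable from each vertex [26]. A class is *nowhere dense* if, for every $r$, its graphs exclude some clique as a depth-$r$ minor. As usual, we assume that the size of this clique is computable from $r$.

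The *semi-ladder index* [8] of $G$ is the largest $\lambda$ for which there are vertices $a_1,\dots,a_\lambda,b_1,\dots,b_\lambda$ with $b_i\notin N[a_i]$ for all $i$ and $b_j\in N[a_i]$ for all $i<j$. Equivalently, it is the largest number of strict inclusions in a chain $V(G)\supsetneq N[a_1]\supsetneq N[a_1]\cap N[a_2]\supsetneq\cdots$. A class is *semi-ladder-free* if this index is bounded. Graphs without a $K_{d,d}$ subgraph have index less than $3d$. Otherwise $a_1,\dots,a_d$ and $d$ of the vertices $b_{d+1},\dots,b_{3d}$ would form such a subgraph.

**Lemma 2.1.** *(a) A forest whose components have at most $3^p$ vertices has pathwidth at most $p$. (b) For every integer $q\ge1$, a tree on $k$ vertices has a set of at most $k/q$ vertices whose removal leaves components with at most $q$ vertices.*

*Proof.* For $p\ge1$, a tree of pathwidth greater than $p$ has a vertex with three branches of pathwidth at least $p$ [7]. This gives (a) by induction. For (b), root the tree, repeatedly select a deepest vertex whose subtree has more than $q$ vertices, and cut off this subtree. ∎

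It is convenient to represent sets by $k$-tuples in which entries may repeat.

**Observation 2.2.** *Let $D_1,\dots,D_\ell$ be a $k$-sequence and let $x$ be a $k$-tuple whose entries form $D_1$. By changing one coordinate at a time, we can turn $x$ into a tuple whose entries form $D_\ell$. The entries of each tuple on the way form one of the sets $D_i$, and so do the $k-1$ unchanged entries in each step.*

Indeed, to add a vertex we overwrite a repeated entry. To remove a vertex we overwrite its occurrences, one by one, with another entry.

## 3 Hardness on classes of bounded expansion

We first encode space-bounded computation in an auxiliary problem. We then reduce this problem to CDS-R so that $s$ spare tokens are of no use.

**Definition 3.1.** A *track system* consists of graphs $H_1,\dots,H_M$, called *tracks*, a labeling of their vertices by letters from an alphabet $\Sigma$, and a set $\Phi_{ij}\subseteq\Sigma^2$ of *forbidden pairs* for all $i<j\le i+2$. It is *$c$-bounded* if $|\Sigma|\le c$ and every track is a path or has at most $c$ vertices.

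A *state* is a tuple $x\in V(H_1)\times\dots\times V(H_M)$ in which the labels of $x_i$ and $x_j$ never form a pair of $\Phi_{ij}$. States $x$ and $y$ are *close* if $y_i\in N_{H_i}[x_i]$ for all $i$. The system is *tidy* if any two close states differ in at most two coordinates.

> **Track Reconfiguration (TR)**  **Parameter:** $M$
> **Input:** A track system and two states $x^0,x^1$.
> **Question:** Is $x^1$ *reachable* from $x^0$, that is, are they linked by a sequence of states in which consecutive states are close?

**Lemma 3.2 ($\star$).** *For every deterministic Turing machine $\mathcal M$ with a read-only input tape and a binary work tape there is a constant $c$ with the following property. Let $m,b\ge1$, and suppose that $\mathcal M$ halts on $w$ using at most $mb$ work cells. In time polynomial in $|w|$, $m$ and $2^b$ we can compute a tidy $c$-bounded instance of TR that is positive if and only if $\mathcal M$ accepts $w$. It has $8m+4$ tracks, each with $O(|w|+2^b)$ vertices.*

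**Reduction from TR to CDS-R.** Consider a tidy $c$-bounded instance with $M\ge3$ tracks, where $c\geq 3$. Let $s\ge0$ and $k\ge3^{s+4}M$. Let $F$ be the complete ternary tree of height $s+3$, which has $(3^{s+4}-1)/2$ nodes. We build a graph $G$ as follows.

1. For $u\in V(F)$ and $i\in[M]$, create the *fiber* $V_{u,i}=\{(u,i,a):a\in V(H_i)\}$ and a *hub* $z_{u,i}$ adjacent to all of it. The vertex $(u,i,a)$ inherits the label of $a$.
2. For $uv\in E(F)$, join $(u,i,a)$ to $(v,i,a')$ whenever $a'\in N_{H_i}[a]$.
3. For $u\in V(F)$ and $(\sigma,\tau)\in\Phi_{ij}$, create a pair of *guards*. Both are adjacent to the vertices of $V_{u,i}$ not labeled $\sigma$ and to the vertices of $V_{u,j}$ not labeled $\tau$.
4. Add a hub $z$ adjacent to all fibers of the root of $F$. Add $k-3-2M|V(F)|\geq 0$ *padding* hubs adjacent to $z$.
5. Attach a new leaf to every hub.

For a state $x$, let $D(x)$ consist of all hubs and all vertices $(u,i,x_i)$. Then $|D(x)|=k-2$. We set $S=D(x^0)$ and $T=D(x^1)$.

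**Lemma 3.3 ($\star$).** *For fixed $c$, the graphs obtained in this way, over all $M$, $s$ and $k$, form a class of bounded expansion. The pathwidth of $G$ is $O(3^s)$.*

**Lemma 3.4.** *The sets $S$ and $T$ are connected dominating sets. If $x^1$ is reachable from $x^0$, then there is a $k$-sequence from $S$ to $T$.*

*Proof.* Assign a state to each node of $F$ so that adjacent nodes get close states. Take all hubs and, at each node, the $M$ fiber vertices of its state. The hubs dominate the fibers and leaves. The guards are dominated because states contain no forbidden pair. For each $i$, the chosen fiber vertices form a copy of $F$, and these copies are joined through $z$. So we have a connected dominating set of size $k-2$.

If $x$ and $y$ are close, we pass from $D(x)$ to $D(y)$ by switching the nodes of $F$ from $x$ to $y$ one at a time. At each node we add the at most two new vertices and then remove the old ones. ∎

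For the converse we use a form of Parsons' lower bound for searching trees [23].

**Lemma 3.5 ($\star$).** *Let $F$ be the complete ternary tree of height $t\ge1$. Let $V(F)=U_0,U_1,\dots,U_\ell=\emptyset$ be sets of nodes such that consecutive sets differ in at most one node. Then $|N_F(U_i)|\ge t$ for some $i$.*

**Lemma 3.6.** *If $x^1$ is not reachable from $x^0$, then there is no $(k+s)$-sequence from $S$ to $T$.*

*Proof.* Let $D$ be a connected dominating set of $G$. Because of the leaves, $D$ contains every hub. Since $z_{u,i}$ is connected to $z$ within $D$, the set $D$ meets every fiber. This accounts for $k-2$ vertices.

Call a node $u$ *good* if $D$ has exactly one vertex in each fiber of $u$, and these vertices form a state reachable from $x^0$. Let $U(D)$ be the set of good nodes. We claim that
$$|N_F(U(D))|\le|D|-(k-2).\tag{1}$$

Let $e$ be the number of fibers that contain more than one vertex of $D$. Let $g_1$ be the number of guard pairs that meet $D$, and $g_2$ the number of guard pairs contained in $D$. Then $e+g_1+g_2\le|D|-(k-2)$. For $uv\in E(F)$, call $(uv,i)$ *broken* if $G[D]$ has no edge between $V_{u,i}$ and $V_{v,i}$. Let $\beta$ be the number of broken pairs.

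We first show that $\beta\le g_1$. Delete the guards from $G[D]$. Contract the vertices of each fiber into its hub, each leaf into its hub, and the padding hubs into $z$. The result is the tree formed by $M$ copies of $F$ joined at $z$, with $\beta$ edges missing. It has $\beta+1$ components. A guard pair has neighbors in only two fibers, so restoring it lowers the number of components by at most one. Since $G[D]$ is connected, $\beta\le g_1$.

Now let $v\notin U(D)$ be adjacent to a good node $u$. There are three cases.

- Some fiber of $v$ contains two vertices of $D$. This applies to at most $e$ nodes.
- The vertices of $D$ in the fibers of $v$ form a tuple with a forbidden pair. Then the two corresponding guards have no neighbor in $D$, so both lie in $D$. This applies to at most $g_2$ nodes.
- They form a state that is not reachable from $x^0$. This state is not close to the state at $u$, so some $(uv,i)$ is broken. As $v$ is the only end of $uv$ that is not good, this applies to at most $\beta$ nodes.

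This proves (1). We have $U(S)=V(F)$ and $U(T)=\emptyset$, and one TAR step changes $U(D)$ in at most one node. By Lemma 3.5 and (1), every sequence from $S$ to $T$ contains a set of size at least $(k-2)+(s+3)>k+s$. ∎

**Theorem 3.7.** *There are a class $\mathscr C$ of bounded expansion and a constant $\gamma$ such that the following hold.*

1. *For every fixed $s$, CDS-R with $s$ spare tokens is XL-hard on the graphs of $\mathscr C$ of pathwidth at most $\gamma3^s$.*
2. *If $s(\cdot)$ is computable and $k/3^{s(k)}$ is unbounded, then CDS-R with $s(k)$ spare tokens is XL-hard on $\mathscr C$.*
3. *Assuming ETH, there is $\alpha>0$ such that for all fixed $k$ and $s$ with $k/3^s\ge1/\alpha$, CDS-R with $s$ spare tokens cannot be solved in time $O(n^{\alpha k/3^s})$ on the graphs of $\mathscr C$ of pathwidth at most $\gamma3^s$.*

*Proof.* Fix a machine that decides an XL-complete problem with parameter $\kappa$ in space $g(\kappa)\lceil\log|w|\rceil$. Fix a second machine that decides 3-SAT by exhaustive search in space $O(N)$, on formulas without repeated clauses. Let $c$ work for both in Lemma 3.2, and let $\mathscr C$ and $\gamma$ be given by Lemma 3.3. Since $3^4(8m+4)\le1000m$, the reduction applies whenever $k/3^s\ge1000m$.

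For (1) and (2), take $m=g(\kappa)$ and $b=\lceil\log|w|\rceil$, and search for the least $k$ with $k/3^{s(k)}\ge1000m$. By Lemmas 3.4 and 3.6 we obtain an fpt-reduction.

For (3), let $\alpha\le1/1000$ and $\rho=k/3^s\ge1/\alpha$. Take $m=\lfloor\rho/1000\rfloor$ and $b=O(\lceil N/\rho\rceil)$. The graph $G$ has $2^{O(N/\rho)}N^{O(1)}$ vertices and is built in time polynomial in this bound. An $O(n^{\alpha\rho})$ algorithm would thus decide 3-SAT in time $2^{O(\alpha N)}N^{O(1)}$. The constant hidden in $O(\alpha N)$ does not depend on $\alpha$, $k$ or $s$. For small $\alpha$ this contradicts ETH. ∎

## 4 Fixed-parameter tractability on semi-ladder-free graphs

Our approach is to sort the solutions into few *types*, so that two solutions of the same type are linked using $s$ spare tokens. It then suffices to search a graph whose vertices are the types. A type records how a solution dominates, the shape of one spanning tree, and the exact positions of a few tokens.

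### 4.1 Sweeping a tree

The following lemma is the source of the number $3^s$ in our upper bounds.

**Lemma 4.1.** *Let $s\ge1$, let $F$ be a tree on an index set $I$ with $|I|\le k$, and let $x,y\colon I\to V(G)$. Suppose that*

1. *$x_j\in N[x_i]$ and $y_j\in N[y_i]$ for every $ij\in E(F)$;*
2. *every set that contains $x_i$ or $y_i$ for each $i\in I$ is dominating;*
3. *for every $i\in I$ there is $j\in I$ with $x_i,y_i\in N[x_j]\cap N[y_j]$;*
4. *$x$ and $y$ agree on a set $P\subseteq I$ such that every component of $F-P$ has at most $3^{s-1}$ vertices.*

*Then there is a $(k+s)$-sequence from $x(I)$ to $y(I)$ of length at most $2k$ that uses only vertices of $x(I)\cup y(I)$.*

*Proof.* Let $A\cup B=I$, and suppose that every edge of $F$ lies inside $A$ or inside $B$. We claim that $D=x(A)\cup y(B)$ is a connected dominating set. It is dominating by (2). If $i\in A\cap B$, take $j$ as in (3). The set $D$ contains $x_j$ or $y_j$, and this vertex is equal or adjacent to both $x_i$ and $y_i$. So the vertices with index $i$ lie in one component of $G[D]$. By (1), indices adjacent in $F$ have the same component. This proves the claim.

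By Lemma 2.1(a), $F-P$ has a path decomposition with bags of size at most $s$. Traverse it, introducing and forgetting one index at a time. Let $A$ be the set of indices of $I$ not yet forgotten, and let $B$ consist of $P$ and the indices already introduced. When an index is forgotten, all its neighbors lie in $B$, so the claim applies at all times.

The set $D$ starts as $x(I)$, ends as $y(I)$, and changes by at most one vertex per step. Its size is at most $|I|+|(A\cap B)\setminus P|\le k+s$. ∎

The sequence can be computed in polynomial time, since optimal path decompositions of forests can [7].

### 4.2 Types

A *box* is a tuple $(X_1,\dots,X_k)$ of nonempty vertex sets such that for every vertex $v$ there is $j$ with $X_j\subseteq N[v]$. Every tuple in $X_1\times\dots\times X_k$ is then dominating. The next lemma is the branching algorithm of Guillemot [12], read as a representation of all solutions as in Chatterjee et al. [5].

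**Lemma 4.2.** *If $G$ has semi-ladder index at most $\lambda$, then in time $k^{\lambda k}(kn)^{O(1)}$ we can compute a family $\mathcal B$ of at most $k^{\lambda k}$ boxes such that every dominating $k$-tuple lies in one of them.*

*Proof.* Start with $X_1=\dots=X_k=V(G)$. Discard a tuple that has an empty set, and output a tuple that is a box. Otherwise, choose $v$ with $X_j\not\subseteq N[v]$ for all $j$. Branch into $k$ cases, replacing $X_j$ by $X_j\cap N[v]$ in case $j$. A dominating tuple has an entry in $N[v]$, so it survives in some case. Each $X_j$ shrinks at most $\lambda$ times, so the depth is at most $\lambda k$. ∎

For the next three statements, fix $s\ge1$.

**Definition 4.3.** A *type* consists of a box $(X_1,\dots,X_k)\in\mathcal B$, a map $p\colon[k]\to[k]$, a tree $F$ on $[k]$, a set $P\subseteq[k]$, and a map $\pi\colon P\to V(G)$. We require that $|P|\le k/3^{s-1}$ and that the components of $F-P$ have at most $3^{s-1}$ vertices. A tuple $x$ *realizes* the type if

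- $x_i\in X_i$ and $X_{p(i)}\subseteq N[x_i]$ for all $i\in[k]$;
- $x_j\in N[x_i]$ for all $ij\in E(F)$;
- $x_i=\pi(i)$ for all $i\in P$.

There are at most $k^{(\lambda+2)k}\,2^k\,n^{3k/3^s}$ types. Any two realizers of one type satisfy the hypotheses of Lemma 4.1, with $j=p(i)$ in (3). In particular, the entries of a realizer form a connected dominating set.

We define a graph $\Gamma$ on the types. Two types with trees $F$ and $F'$ are adjacent if $|E(F)\setminus E(F')|\le1$ and they have realizers that differ in at most one coordinate. A type is an *$S$-type* if it has a realizer with all entries in $S$. We define *$T$-types* likewise. The restriction on the two trees is what makes adjacency easy to test.

**Lemma 4.4.** *In polynomial time we can test whether two types are adjacent, and whether a type is an $S$-type or a $T$-type, and find witnessing realizers.*

*Proof.* For adjacency, guess the exceptional coordinate $i$ and its two values. The other coordinates must satisfy unary constraints, and binary constraints along the edges of $(F\cup F')-i$. This graph has at most one cycle. After guessing the value of one coordinate on the cycle, we are left with a constraint satisfaction problem on a forest, which dynamic programming solves. The other two tests are problems on the tree $F$ to begin with. ∎

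**Lemma 4.5.** *If there is a $k$-sequence from $S$ to $T$, then $\Gamma$ has a path from an $S$-type to a $T$-type. From any such path we can construct a $(k+s)$-sequence from $S$ to $T$.*

*Proof.* Let $x$ be a tuple whose entries form a connected dominating set. Let $G_x$ be the graph on $[k]$ in which $i$ and $j$ are adjacent when $x_j\in N[x_i]$. This graph is connected. Every spanning tree of $G_x$ is the tree of some type realized by $x$: Lemma 4.2 gives the box, the definition of a box gives $p$, and Lemma 2.1(b) gives $P$. Any two spanning trees of $G_x$ are linked by exchanges of single edges. Hence all types realized by $x$ lie in one component of $\Gamma$.

Apply Observation 2.2 to a $k$-sequence, and let $x,x'$ be consecutive tuples that differ in coordinate $i$. Their other entries form a connected dominating set. So $G_x-i=G_{x'}-i$ has a spanning tree, and we can attach $i$ to it as a leaf both in $G_x$ and in $G_{x'}$. The two resulting trees differ in at most one edge. Thus $x$ and $x'$ realize equal or adjacent types. This proves the first statement.

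Conversely, take such a path together with its witnesses. Remove tokens from $S$ to reach the witness of the first type. Move between two realizers of the same type by Lemma 4.1. Move between the two witnesses of an edge through their union, which has at most $k+1$ vertices. At the end, add tokens to reach $T$. ∎

**Theorem 4.6.** *For all $s\ge0$ and $\lambda\geq1$, CDS-R with $s$ spare tokens can be solved in time $2^{O(\lambda k\log k)}\,n^{O(1+k/3^s)}$ on graphs of semi-ladder index at most $\lambda$.*

*Proof.* For $s=0$, search all vertex sets of size at most $k$. For $s\ge1$, construct $\Gamma$ by Lemmas 4.2 and 4.4, search it, and apply Lemma 4.5. ∎

Running the algorithm for increasing $k$ with $s=\lfloor\log_3k\rfloor$ gives the first part of our next statement. Theorem 3.7 then gives the second.

**Corollary 4.7.** *On every semi-ladder-free class, a sequence with at most $\mathrm{opt}+\log_3\mathrm{opt}$ tokens can be found in time $2^{O(\mathrm{opt}\log\mathrm{opt})}n^{O(1)}$. Suppose that the class contains $\mathscr C$, that $s(\cdot)$ is computable, and that $\mathsf{FPT}\ne\mathsf{W}[1]$. Then CDS-R with $s(k)$ spare tokens is fixed-parameter tractable on the class if and only if $s(k)\ge\log_3k-O(1)$.*

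## 5 A polynomial kernel on graphs excluding a topological minor

Fix $h\ge3$ and put $s=\lceil\log_3h\rceil+1$. Let $G$ exclude $K_h$ as a topological minor. Then $G$ has no $K_{d,d}$ subgraph for $d=h^2$. In this section, the degrees of all polynomials may depend on $h$.

We find a small vertex set that cuts a suitable spanning tree of every solution into pieces with fewer than $h$ vertices. We then keep one representative for each kind of piece.

### 5.1 Cores and anchors

A *$k$-domination core* is a set $C_0$ such that every set of at most $k$ vertices that dominates $C_0$ also dominates $G$. In a $K_{d,d}$-free graph with a dominating set of size at most $k$, a core of size polynomial in $k$ can be computed in polynomial time [6]. We fix a $(k+s)$-domination core $C_0$ and add $S\cup T$ to it.

The *projection* of $v\notin A$ to a set $A$ is $N[v]\cap A$. There are only polynomially many projections in terms of $|A|$, since any $d$ vertices of $A$ have fewer than $d$ common neighbors.

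**Lemma 5.1.** *In polynomial time we can compute a set $C\supseteq C_0$ of size $k^{O(1)}$ such that, for every dominating set $D$ with $|D|\le k$, every vertex outside $C$ has a neighbor in $D\cap C$.*

*Proof.* Partition $V(G)\setminus C_0$ into classes by the projection to $C_0$. Start with $C=C_0$. For each class $Y$ with $|Y|<d$, add $Y$ to $C$. For each other class $Y$, add all vertices $v$ with $Y\subseteq N[v]$. There are fewer than $2d$ such vertices.

Suppose that $v\notin C$ has no neighbor in $D\cap C$. Each $u\in D\setminus C$ lies in a class $Y$ with $|Y|\ge d$, and $Y\not\subseteq N[v]$. Replace $u$ by a vertex of $Y\setminus N[v]$. The resulting set has size at most $k$ and dominates $C_0$, but it does not dominate $v$. This is a contradiction. ∎

**Lemma 5.2.** *In polynomial time we can compute a set $Z\supseteq C$ of size $k^{O(1)}$ such that every connected set $Y\subseteq V(G)\setminus Z$ with $|Y|\le k$ has fewer than $h$ neighbors in $C$.*

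*Proof.* For each pair $a,b\in C$, greedily collect internally disjoint $a$–$b$ paths with between $1$ and $k$ inner vertices, all outside $C$. Stop when no path can be added or $kh^2$ paths have been found. Let $Z$ consist of $C$ and all collected paths.

Suppose that $Y$ has $h$ neighbors in $C$. For any two of them, a path through $Y$ could still be added, so $kh^2$ paths were found. We choose one path for each of the $\binom h2$ pairs in turn. Earlier choices use fewer than $kh^2$ inner vertices, so we can always avoid them. This yields a subdivision of $K_h$, a contradiction. ∎

A subtree $F$ of $G$ is *anchored* if $V(F)$ is a dominating set of size at most $k$ and every vertex of $V(F)\setminus C$ has an $F$-neighbor in $C$, called its *anchor*. Since $F$ is acyclic, the vertices of one component of $F-Z$ have distinct anchors. By Lemma 5.2, every component of $F-Z$ thus has fewer than $h\le3^{s-1}$ vertices.

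**Lemma 5.3.** *If there is a $k$-sequence from $S$ to $T$, then there are anchored trees $F_0,\dots,F_t$ with $V(F_0)=S$ and $V(F_t)=T$, each obtained from the previous one by adding a leaf, removing a leaf, or exchanging one edge.*

*Proof.* Let $D$ be a set of the sequence. An *anchor set* consists of one edge from each vertex of $D\setminus C$ to $D\cap C$. Anchor sets exist by Lemma 5.1. Each is a star forest, so it extends to an anchored spanning tree of $G[D]$.

Let $F,F'$ be anchored spanning trees of $G[D]$ that contain anchor sets $A,A'$. We turn $A$ into $A'$ one edge at a time. If the new edge is not in the current tree, we insert it and delete an edge of the resulting cycle that is not in the updated anchor set. Once the tree contains $A'$, we insert the missing edges of $F'$, each time deleting a cycle edge outside $F'$. All trees on the way are anchored.

Finally, consider a step between $D$ and $D\cup\{v\}$. We attach $v$ as a leaf to an anchored spanning tree of $G[D]$. If $v\notin C$, we attach it to a vertex of $D\cap C$, which is possible by Lemma 5.1. ∎

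### 5.2 The reduction rule

The *profile* of a sequence of distinct vertices outside $Z$ records which pairs of positions are adjacent and the projection of each vertex to $Z$. For each profile of length at most $2h$ that occurs in $G$, mark one sequence with this profile. Let $G'$ be induced by $Z$ and the marked vertices. It has $k^{O(1)}$ vertices and is computable in polynomial time.

**Theorem 5.4.** *Let $G$ exclude $K_h$ as a topological minor and let $s=\lceil\log_3h\rceil+1$. In polynomial time we can compute an induced subgraph $G'$ with $k^{O(1)}$ vertices that contains $S\cup T$ and has the following properties.*

1. *If $G$ has a $k$-sequence from $S$ to $T$, then $G'$ has a $(k+s)$-sequence from $S$ to $T$.*
2. *Every $(k+s)$-sequence in $G'$ is a $(k+s)$-sequence in $G$.*

*In particular, CDS-R with $s$ spare tokens is solvable in time $2^{O(k\log k)}+n^{O(1)}$ for every fixed $h$.*

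*Proof.* Property (2) holds because $G'$ contains $C_0$.

A *copy* of a subgraph $J$ of $G$ is a homomorphism $\varphi\colon J\to G'$ that fixes $V(J)\cap Z$ and maps every other vertex to a vertex outside $Z$ with the same projection to $Z$. If all components of $J-Z$ have at most $2h$ vertices, then $J$ has a copy: map each component to the marked sequence with its profile.

Any two copies $\varphi,\psi$ of an anchored tree $F$ satisfy the hypotheses of Lemma 4.1 in $G$, with $P=V(F)\cap Z$. Conditions (1) and (4) are immediate. Choosing one of $\varphi(v),\psi(v)$ for each $v$ gives at most $k$ vertices that dominate $Z\supseteq C_0$, which proves (2). For (3), take $j=v$ if $v\in Z$, and take the anchor of $v$ otherwise. The resulting sequence stays within $V(G')$.

Now take $F_0,\dots,F_t$ from Lemma 5.3. The graph $F_{i-1}\cup F_i$ is an anchored tree plus at most one edge. Its components outside $Z$ therefore have fewer than $2h$ vertices, so it has a copy $\varphi_i$. The sets $\varphi_i(V(F_{i-1}))$ and $\varphi_i(V(F_i))$ differ in at most one vertex. Lemma 4.1 links $\varphi_i(V(F_i))$ to $\varphi_{i+1}(V(F_i))$. As $S\cup T\subseteq Z$, the concatenation leads from $S$ to $T$. This proves (1). The running time follows by exhaustive search in $G'$. ∎

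Graphs of pathwidth at most $h-2$ have no $K_h$ minor. By Theorem 3.7(1), the problem is therefore XL-hard on them with $\log_3h-O(1)$ spare tokens.

## 6 First-order properties on nowhere dense classes

Fix a nowhere dense class, which we may assume to be closed under subgraphs. Vertices may carry colors. Given a first-order formula $\varphi(x_1,\dots,x_k)$, call a tuple *feasible* if it satisfies $\varphi$. For $1\le s\le k$, an *$s$-jump* passes between two feasible tuples that differ in at most $s$ coordinates.

Two tuples are *$r$-separated* by a set $X$ if every path of length at most $r$ from an entry of one to an entry of the other contains a vertex of $X$. Below, $f$ denotes computable bounds that depend on the class and the indicated arguments. We use four known results.

- **(F1)** [11] A first-order sentence $\psi$ can be evaluated in time $f(|\psi|)\,n^2$.
- **(F2)** [11] In time $f(R,\varepsilon)\,n^2$ one can compute an *$R$-cover*. This is a family of vertex sets, called *clusters*, each inducing a graph of radius at most $2R$, such that every ball of radius $R$ lies in a cluster. Every vertex lies in at most $f(R,\varepsilon)\,n^\varepsilon$ clusters.
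- **(F3)** [24] For all $r,k$ there is $t=f(r,k)$ such that, among any $f(r,k,m)$ distinct $k$-tuples, some $m$ are pairwise $r$-separated by one set of at most $t$ vertices.
- **(F4)** [24] For every $\varphi$ there is $r=f(|\varphi|)$ with the following property. For every vertex set $X$ and every $I\subseteq[k]$, the $I$-indexed tuples fall into at most $f(|\varphi|,|X|)$ *classes over $X$*. If $a,a'$ are in the same class and both are $r$-separated by $X$ from a tuple $b$ indexed by $[k]\setminus I$, then $\varphi(a,b)$ and $\varphi(a',b)$ are equivalent.

Fix $r$ as in (F4). For a set $X$ and a partition $\Pi$ of $[k]$, say that $(X,\Pi)$ *splits* a tuple $x$ if all blocks of $\Pi$ have size at most $s$, and the subtuples $x_I,x_J$ are $r$-separated by $X$ for all distinct $I,J\in\Pi$. Few sets $X$ suffice to split all tuples.

**Lemma 6.1 ($\star$).** *In time $f(k,r)\,n^{O(k/s)}$ we can compute a family $\mathcal X$ of at most $f(k,r)\,n^{2k/s}$ vertex sets, each of size at most $f(k,r)$, such that every $k$-tuple is split by some $(X,\Pi)$ with $X\in\mathcal X$.*

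Call two feasible tuples *near* if they are linked by at most $k$ $s$-jumps. This relation is first-order definable.

**Lemma 6.2.** *Among any $f(|\varphi|,|X|)$ feasible tuples that are split by the same pair $(X,\Pi)$, two are near.*

*Proof.* By (F3), $m$ of the tuples are pairwise $r$-separated by a set $Y$ whose size is bounded independently of $m$. Choose $m$ so large that two of these tuples, $x$ and $y$, have $x_I$ and $y_I$ in the same class over $X\cup Y$ for every $I\in\Pi$.

Replace $x_I$ by $y_I$, one block at a time. For $J\ne I$, both $x_I$ and $y_I$ are $r$-separated by $X\cup Y$ from both $x_J$ and $y_J$. By (F4), each replacement preserves feasibility, so it is an $s$-jump. ∎

**Theorem 6.3.** *On every nowhere dense class, one can decide in time $f(|\varphi|)\,n^{O(k/s)}$ whether two given feasible tuples are linked by $s$-jumps, and find such a sequence if one exists.*

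*Proof.* For each $X\in\mathcal X$ and each $\Pi$, repeatedly pick a feasible tuple that is split by $(X,\Pi)$ and is not near any earlier pick for this pair. By Lemma 6.2, this stops after boundedly many rounds. Each round asks for a witness to a formula of bounded length with boundedly many parameters. Marking the parameters by colors, we find a witness with $O(kn)$ applications of (F1).

Let $\mathcal R$ consist of all picks and the two given tuples. By Lemma 6.1, every feasible tuple is near a member of $\mathcal R$. Join two members of $\mathcal R$ if they are linked by at most $2k+1$ $s$-jumps, which we test by (F1). Any sequence of $s$-jumps yields a walk in this graph, by replacing each tuple with a near member of $\mathcal R$. Conversely, each edge expands into $s$-jumps, again by (F1). So it suffices to search this graph. ∎

Under ETH, the exponent is optimal up to a constant factor for $s\ge2$. To see this, take the colored disjoint union of the tracks from Lemma 3.2. Declare feasible the tuples that consist of $s+1$ pairwise close states, so that $k=(s+1)M$. An $s$-jump leaves one state untouched, and by tidiness a move to a close state can be made one copy at a time. Thus we obtain exactly TR, and the calculation in Theorem 3.7(3) applies with $m=\Theta(k/s)$.

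**Corollary 6.4.** *Consider a property of nonempty vertex sets that is closed under supersets. Suppose that from $k$ we can compute a first-order formula stating that $\{x_1,\dots,x_k\}$ has the property. On every nowhere dense class, its TAR reconfiguration problem with $s\ge1$ spare tokens is solvable in time $f(k)\,n^{O(1+k/s)}$. For $0<\varepsilon\le1$, a sequence with at most $(1+\varepsilon)\,\mathrm{opt}$ tokens, if any sequence exists, can be found in time $f(\mathrm{opt})\,n^{O(1/\varepsilon)}$.*

*Proof.* We may assume $s\le k$. By Observation 2.2, a $k$-sequence gives 1-jumps from a fixed tuple listing $S$ to one of the at most $k^k$ tuples listing $T$. Conversely, an $s$-jump is simulated with $k+s$ tokens by first adding the new entries and then removing the old ones. Now apply Theorem 6.3. For the last statement, try increasing values of $k$ with $s=\lfloor\varepsilon k\rfloor$, and use exhaustive search while $k<1/\varepsilon$. ∎

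The corollary applies, for example, to sets that contain a Steiner tree on given terminals, and to sets that contain a connected distance-$r$ dominating set.

## A Details omitted from Section 3

### Proof of Lemma 3.2

**An automaton on a row of words.** We first simulate $\mathcal M$ by a fixed finite automaton that works on a row of read-only words, each with its own head. At any time the control is at one word, in a control state $q\in Q$, and sees the letter $\sigma$ under the head of that word. A partial function $\delta(q,\sigma)=(q',o)$ gives the next control state and an operation. The operation $o=\pm1$ moves this head. The operation $o\in\{\triangleleft,\triangleright\}$ passes the control to the neighboring word on that side.

The row has $4m+2$ words. The first is $w$ with end markers, and the last is a single letter that marks the end of the row. The others are copies of the word $011\cdots1$ of length $2^{b+1}$. Each copy serves as a counter with a zero test, whose value is the head position.

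Divide the work tape into $m$ blocks of $b$ cells, and give four consecutive counters to each block. Two of them store stacks: one holds the bits of the block to the left of the work head, and the other holds the remaining bits. A stack $z_1\cdots z_j$ is stored as the binary number $1z_1\cdots z_j<2^{b+1}$. Pushing and popping amount to doubling and halving, which are done in the usual way with the third counter [21]. The fourth counter is $1$ in the block that contains the work head, and $0$ elsewhere.

To simulate a step, the control walks to the first word to read and move the input head, returns to the flagged block, and updates the stacks. When the work head leaves the block, which is detected by an empty stack, the flag moves to the neighboring block. If $\mathcal M$ accepts, the automaton resets all heads and stops at the first word, in a control state without transitions. So there is a unique accepting configuration. The automaton depends only on $\mathcal M$.

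We split every passing of control into two steps. The intermediate *transit* configuration records the *message* $\mu=(q',o)$, the two words involved, and the head positions. All other configurations are *ordinary*.

Every configuration has at most one successor, and the accepting one has none. So a configuration leads to acceptance if and only if its successor does. Hence, as in [17], $\mathcal M$ accepts $w$ if and only if the initial and accepting configurations are connected by the successor relation viewed as an undirected graph.

**The tracks.** Word $j$ gets a *control track* $K_j$ and a *position track* $P_j$, in the order $K_1,P_1,K_2,P_2,\dots$. The track $P_j$ is the path on the positions of the word. Each position is labeled by its letter and its residue modulo 3.

The vertices of $K_j$ serve as their own labels. They are the triples $(\theta,\sigma,\rho)$, where $\sigma$ is a letter, $\rho\in\mathbb Z_3$, and $\theta$ is a *mode* of one of three kinds:

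- an *idle* mode $\mathsf L$ or $\mathsf R$, for a word to the left or right of the control;
- an *active* mode $q\in Q$;
- a *transit* mode $\mu^-$ or $\mu^+$, for the left or right word involved in passing the message $\mu$.

The forbidden pairs force $(\sigma,\rho)$ in $K_j$ to equal the label in $P_j$. They allow only the consecutive modes
$$\mathsf{LL},\quad\mathsf Lq,\quad q\mathsf R,\quad\mathsf L\mu^-,\quad\mu^-\mu^+,\quad\mu^+\mathsf R,\quad\mathsf{RR}.$$
They also exclude $\mathsf R$ and $\mu^+$ at the first word, and $\mathsf L$ and $\mu^-$ at the last word. The modes of a state therefore spell a word in $\mathsf L^*q\,\mathsf R^*$ or $\mathsf L^*\mu^-\mu^+\mathsf R^*$. So states correspond bijectively to configurations. Let $x^0$ and $x^1$ be the initial and the accepting one.

The track $K_j$ has two kinds of edges.

- **(a)** If $\delta(q,\sigma)=(q',o)$ with $o=\pm1$, then $(q,\sigma,\rho)$ is adjacent to $(q',\sigma',\rho+o)$ for all $\sigma'$.
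- **(b)** The remaining edges keep $(\sigma,\rho)$ and change the mode. For every $\mu$, we join $\mathsf L$ to $\mu^-$ and $\mathsf R$ to $\mu^+$. For $\mu=(q',\triangleright)$, we join $\mu^+$ to $q'$, and we join $\mu^-$ to each $q$ with $\delta(q,\sigma)=\mu$. For $\mu=(q',\triangleleft)$, the roles of $\mu^-$ and $\mu^+$ are exchanged.

The system is $c$-bounded for a constant $c$ depending only on $\mathcal M$.

**Correctness.** By construction, a configuration is close to its successor and differs from it in two coordinates. It remains to show that for distinct close states $x$ and $y$, one is the successor of the other. This gives both tidiness and the equivalence.

Idle vertices are adjacent only to transit vertices, and transit vertices are pairwise nonadjacent. Between close states a head moves by $-1$, $0$ or $1$, so its move is determined by the change of its residue. In particular, a head moves only if its control track uses an edge of kind (a).

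*Case 1: both are ordinary.* An active vertex is not adjacent to an idle one, so the same word $j$ is active in both. Nothing changes at the other words. The track $K_j$ uses an edge of kind (a), and the head of word $j$ moves accordingly. This is one step of the automaton, in one direction or the other.

*Case 2: $x$ is a transit configuration with message $\mu=(q',o)$, and $y$ is ordinary.* No edge of kind (a) is used, so no head moves. The active word of $y$ is not idle in $x$, so it is one of the two words involved. If it is the sending word, then its mode $q$ satisfies $\delta(q,\sigma)=\mu$, and $x$ is the successor of $y$. If it is the receiving word, then its mode is $q'$, and $y$ is the successor of $x$.

*Case 3: both are transit configurations.* Again no head moves. If they involve the same two words, then they are equal. Otherwise, say that $x$ involves $j,j+1$ and $y$ involves $j',j'+1$ with $j<j'$. Word $j+1$ has a mode $\mu^+$ in $x$, and a mode $\mathsf L$ or $\nu^-$ in $y$. These are neither equal nor adjacent. So this case does not occur. ∎

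### Proof of Lemma 3.3

Assign the *site* $(u,i)$ to the fiber $V_{u,i}$, to its hub and the leaf of that hub, and to the guards created for $u$ and the sets $\Phi_{ij}$ with $j>i$. Each site has at most $4c^2$ guards. The leaf of $z$, the padding hubs and their leaves get no site. They form components of size at most two in $G-z$.

Order $V(G)$ with $z$ first, then the other hubs and the guards, and then the remaining *light* vertices. The light vertices induce a graph of maximum degree at most $4c$. A path whose smallest vertex is light has only light vertices. So boundedly many light vertices are weakly $r$-reachable from any vertex.

A path whose smallest vertex is a guard, or a hub other than $z$, avoids $z$. View the sites as the vertices of the Cartesian product of $F$ and the path on $[M]$, which has maximum degree at most 6. Adjacent vertices with sites have sites at distance at most two. So within $r$ steps in $G-z$ we see boundedly many sites, and hence boundedly many hubs and guards. All these bounds depend only on $c$ and $r$, which proves bounded expansion.

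We build a path decomposition in phases $i=1,\dots,M$. Every bag of phase $i$ contains $z$, all hubs $z_{u,i}$, and all guards whose site has second coordinate $i-2$, $i-1$ or $i$. If $H_i$ is a path, we go through its edges in order, and the bag of an edge also contains the copies of its two ends for all $u\in V(F)$. Otherwise, one bag contains all fibers $V_{u,i}$. Leaves and padding hubs are added in separate bags. Every bag has $O(c^2|V(F)|)=O(3^s)$ vertices. ∎

### Proof of Lemma 3.5

We use induction on $t$. For $t=1$, some $U_i$ is a nonempty proper subset of $V(F)$, and so it has a neighbor.

Let $t\ge2$, and suppose that $|N_F(U_i)|\le t-1$ for all $i$. Let $B_1,B_2,B_3$ be the subtrees rooted at the children of the root. A subtree is *full* at time $i$ if it is contained in $U_i$, and *empty* if it is disjoint from $U_i$. Call $i$ *critical* if, for some $j$, the set $U_i\cap B_j$ has at least $t-1$ neighbors inside $B_j$. At such a time the connected graph $F-B_j$ contains no vertex of $N_F(U_i)$, so it is full or empty.

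Thus, at every critical time and at times $0$ and $\ell$, either two of the three subtrees are full or two are empty. Time $0$ is of the first kind and time $\ell$ is of the second. So among these times there are consecutive ones $i<i'$, of the first and second kind respectively.

Some $B_j$ is full at time $i$ and empty at time $i'$. By induction, at some time $i''$ in $[i,i']$ the set $U_{i''}\cap B_j$ has at least $t-1\ge1$ neighbors inside $B_j$. Then $i''$ is critical and $i<i''<i'$, a contradiction. ∎

## B Details omitted from Section 6

### Proof of Lemma 6.1

We use the recursion with covers and the splitter game from [11].

**A tree of arenas.** Put $R=kr$. Each node of the tree is a pair $(A,X)$, consisting of an *arena* $A$ and a *deleted set* $X$. The root is $(V(G),\emptyset)$. A node with an empty arena is a leaf.

Any other node $(A,X)$ has one child for each cluster $B$ of an $R$-cover of $G[A]$. To define this child, let $B_1\supseteq\dots\supseteq B_j=B$ be the clusters chosen along the branch, and let $c_i$ be a center of $G[B_i]$. For each $i\le j$, choose a path $P_{ij}$ of length at most $2R$ from $c_i$ to $c_j$ in $G[B_i]$. Let $W$ be the set of vertices on these $j$ paths. The child is $(B\setminus W,X\cup W)$.

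We claim that the depth is bounded in terms of $R$. The centers along a branch are distinct, because each center is deleted. Apply (F3) to single vertices with radius $2R$. On a long branch, some $2t+2$ centers are pairwise $2R$-separated by a set of at most $t$ vertices. Pair up consecutive ones among them. The path $P_{ij}$ lies in $B_i$ and avoids all clusters after $B_j$. So we obtain $t+1$ disjoint paths that all meet the separator, a contradiction.

Let $\ell$ be the bound on the depth, and use (F2) with $\varepsilon=1/\ell$. Every vertex then lies in at most $f(R)\,n$ clusters in the whole tree. Hence the tree has at most $f(R)\,n^2$ nodes. All deleted sets have bounded size. Let $\mathcal X$ consist of all unions of at most $k/s$ deleted sets.

**Splitting a tuple.** Fix a tuple $x$. For a set $X$, join $i,j\in[k]$ if $x_i$ and $x_j$ are linked by a path of length at most $r$ in $G-X$. Call the components of this graph the *$X$-groups*, and call a group *big* if it has more than $s$ elements. Enlarging $X$ refines the groups. It suffices to find $X^*\in\mathcal X$ without a big $X^*$-group, since we can then take the groups as $\Pi$.

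A node $(A,X)$ *hosts* a big $X$-group $K$ if every path of length at most $r$ in $G-X$ between entries of $x_K$ lies in $A$. In particular, $A$ is then nonempty. The root hosts all big $\emptyset$-groups.

Suppose that $(A,X)$ hosts $K$. All the paths just mentioned lie in one ball of radius $kr=R$ in $G[A]$, and hence in one cluster. Let $(A',X')$ be the child for this cluster. It hosts every big $X'$-group contained in $K$. We call $X'$ the *set chosen for* $K$, and we call these groups the *successors* of $K$.

Starting from the big $\emptyset$-groups, we obtain a finite forest of hosted groups. Its leaves are pairwise disjoint and big, so there are at most $k/s$ of them. Let $X^*\in\mathcal X$ be the union of the sets chosen for the leaves. Deleted sets grow along branches, so $X^*$ contains the set chosen for every group of the forest.

A big $X^*$-group would be contained in a root of the forest. Whenever it is contained in a group of the forest, it is contained in a successor of that group. This is impossible, since the forest is finite. Hence there is no big $X^*$-group. ∎
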